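\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}

\title{Cyclic Attractors without Stable Limit Cycles\\ in Gene Regulatory Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ODE models for gene regulation whose state transition diagram contains a cyclic attractor. Glass and Pasternack proved in 1978 that, for step-like regulation and equal decay rates, all trajectories on such a cycle converge either to a unique limit cycle or to the intersection of the thresholds. For unequal decay rates this has been known only under additional hypotheses. We show that it is false in general. Given any two distinct rates, however close, we construct a network with the diagram of a negative feedback loop in which every trajectory on the cycle has a positive Lyapunov exponent. The cycle carries a hyperbolic strange attractor and no stable periodic orbit. Both properties persist for steep Hill functions, whatever the ratios of the steepness parameters. A second singular limit produces Hill networks with the same two properties and equal decay rates. These results follow from a realisation theorem, by which the return map of a cyclic attractor can approximate an arbitrary smooth map. We also show that uniqueness of the limit cycle already fails for three genes.
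\end{abstract}

\noindent\textbf{Keywords:} Gene regulatory networks, Glass networks, Cyclic attractors, Singular perturbations, Hyperbolic attractors.

\noindent\textbf{MSC:} 34A36, 34C28, 34E15, 37D45, 92C42.

\section{Introduction}

We study oscillations in a standard class of models for gene regulatory networks \cite{GK,PK}, given by
\begin{equation}\label{eq:grn}
\dot X_i=f_i\big(H(X_1,\eps_1),\dots,H(X_n,\eps_n)\big)-\gamma_iX_i,
\qquad H(X,\eps)=\frac{X^{1/\eps}}{1+X^{1/\eps}},
\end{equation}
for $i=1,\dots,n$. The $X_i>0$ are concentrations, scaled so that every threshold equals $1$. The $\gamma_i>0$ are decay rates, the $\eps_i>0$ are steepness parameters, and the production functions $f_i$ are multilinear and positive on $[0,1]^n$.

As the $\eps_i$ tend to zero, \eqref{eq:grn} converges to a piecewise-linear system called a \emph{Glass network}. The thresholds divide its phase space into $2^n$ orthants. Recording the direction in which each wall is crossed gives a directed graph on the $n$-cube, the \emph{state transition diagram}. A cycle in this graph is a \emph{cyclic attractor} if each of its vertices has exactly one outgoing edge.

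Glass and Pasternack conjectured \cite{GPa}, and then proved \cite{GPb}, that this combinatorial information determines the dynamics. If $\gamma_1=\dots=\gamma_n$, then either all trajectories in the orthants of a cyclic attractor converge to a unique stable limit cycle, or they all converge to the intersection of the thresholds. We refer to \cite{Edwards,Vo} for further developments. The theorem is a basic tool for predicting rhythms from qualitative data, but it rests on two idealisations, each of which raises a question:
\begin{itemize}
\item Does the theorem hold for unequal decay rates? Its proof uses the fact that the return map is fractional-linear, which is no longer true in this case.
\item Does a cyclic attractor still force a stable limit cycle in the smooth system \eqref{eq:grn}, at least if the decay rates are equal and the equilibrium is unstable?
\end{itemize}

The first question has been answered positively in special cases. Negative feedback loops were treated by Snoussi \cite{Snoussi} and by Farcot and Gouz\'e \cite{FGa}. The strongest result known to us is that of \cite{FGb}, which allows arbitrary decay rates provided that the focal points of successive orthants differ in a single coordinate. For smooth monotone feedback loops, periodic orbits were obtained in \cite{HTW}, and chaos is excluded by the Poincar\'e--Bendixson theorem of \cite{MPS}.

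Chaos is known to occur in related settings. It arises in Glass networks whose diagrams branch \cite{MLG,Edwards}, and in smooth cyclic systems with non-monotone feedback \cite{Gedeon}. Li and Yang \cite{LY} gave a computer-assisted proof of a horseshoe in a three-dimensional Glass network with different decay rates. A horseshoe can coexist with stable cycles, however. To exclude these, one has to control every periodic orbit on the cyclic attractor.

Our main results answer both questions negatively, for the most familiar cyclic attractor, that of the negative feedback loop. We show that it need not contain any stable periodic orbit. The argument has three steps:
\begin{enumerate}
\item Describe the singular limit in terms of the times at which the genes switch.
\item Use interaction strengths of many different orders of magnitude to make these times evaluate an arithmetic circuit. Equal rates and sharp switches give positive linear combinations. A second decay rate, or a gene that operates within its switching layer, supplies one nonlinear operation, and this suffices to approximate any map.
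\item Realise a map that robustly has no sinks, and show that smoothing creates no further periodic orbits on the cycle near the intersection of the thresholds.
\end{enumerate}

We state the results in Section \ref{sec:main}. The three steps are carried out in Sections \ref{sec:times}, \ref{sec:real} and \ref{sec:chaos} respectively, and Section \ref{sec:outlook} contains a summary and outlook.

\section{Main results}\label{sec:main}

Write $x_i=X_i-1$ and
\[
S_i=2H(X_i,\eps_i)-1=\tanh\frac{\log(1+x_i)}{2\eps_i},\qquad i=1,\dots,n,
\]
and extend the indices to $\mathbb Z$ by $x_{i+n}=-x_i$ and $S_{i+n}=-S_i$. All parameters are extended with period $n$. We consider the networks
\begin{equation}\label{eq:ring}
\dot x_i=\mu_iG_iS_{i-1}-\gamma_ix_i,\qquad
G_i=1+\sum_{k=i-n+2}^{i-2}w_{ik}\,\frac{1-S_{k-1}S_k}{2},
\end{equation}
with \emph{weights} $w_{ik}=w_{i+n,k+n}\ge0$ and \emph{amplitudes} $\mu_i>0$ such that $\mu_i\max G_i\le\gamma_i/2$. The \emph{gain} $G_i\geq1$ involves neither $S_i$ nor $S_{i-1}$. Hence \eqref{eq:ring} has the form \eqref{eq:grn}, and no gene regulates itself.

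On the wall $\{x_i=0\}$, the sign of $\dot x_i$ is that of $x_{i-1}$. For all parameter values, smooth or not, the diagram is therefore that of a negative feedback loop. Its cyclic attractor is $O_1\to O_2\to\dots\to O_{2n}\to O_1$, where
\[
O_m=\{x_j>0\text{ for }m-n\le j\le m-1\}.
\]
We set
\[
\Omega=O_1\cup\dots\cup O_{2n},\qquad \Sigma=\{x_n=0,\ x_1,\dots,x_{n-1}<0\},
\]
and denote the return map to $\Sigma$ by $Q$.

\subsection{Cyclic attractors with no stable periodic orbit}

We say that \emph{the cycle is chaotic} if both of the following hold:
\begin{itemize}
\item[(C1)] Every periodic orbit that meets $\Omega$ has a Floquet multiplier of modulus at least $3$.
\item[(C2)] $Q$ maps a compact set $\mathcal T\subset\Sigma$ into its interior, and $\Lambda=\bigcap_{j\ge0}Q^j(\mathcal T)$ is uniformly hyperbolic. Moreover, $Q|_\Lambda$ factors onto the circle map $\theta\mapsto4\theta$.
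\end{itemize}

\begin{thm}\label{thm:U}
\textup{(Two decay rates)} Fix $0<\alpha<\beta$. There exist $n$, decay rates $\gamma_i\in\{\alpha,\beta\}$, weights, amplitudes and an $\eps_0>0$ with the following properties:
\begin{enumerate}
\item[(i)] In the Glass network associated with \eqref{eq:ring}, the cycle is chaotic. Every trajectory starting in $\Omega$ returns to $\Sigma$ infinitely often, and along it
\[
\liminf_{j\to\infty}\tfrac1j\log\|DQ^j\|\ge\log3 .
\]
\item[(ii)] For every $(\eps_1,\dots,\eps_n)\in(0,\eps_0)^n$, system \eqref{eq:ring} has a unique equilibrium, this equilibrium is unstable, and the cycle is chaotic.
\end{enumerate}
\end{thm}

Thus the Glass--Pasternack theorem holds for all networks with decay rates in a given non-empty set if and only if that set has one element. For smooth networks, even equal rates are not enough.

\begin{thm}\label{thm:E}
\textup{(Equal decay rates)} Fix $\alpha>0$. There exist $n$, weights and an $\eps_0>0$ with the following property. For every $(\eps_1,\dots,\eps_n)\in(0,\eps_0)^n$ there are amplitudes such that system \eqref{eq:ring} with $\gamma_1=\dots=\gamma_n=\alpha$ has a unique equilibrium, this equilibrium is unstable, and the cycle is chaotic.
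\end{thm}

\begin{rem}
Theorem \ref{thm:E} allows $\eps_1=\dots=\eps_n$. It is consistent with \cite{GPb} because the amplitudes depend on the $\eps_i$. It shows that no bound on the $\eps_i$ that is independent of the production functions makes the piecewise-linear prediction valid.
\end{rem}

The dimension in these theorems is large. Uniqueness of the limit cycle already fails in a small network, which we include because the proof is short.

\begin{prop}\label{prop:three}
There is a Glass network with three genes, two decay rates, no self-regulation and the diagram of a negative feedback loop, whose cyclic attractor contains two stable limit cycles.
\end{prop}

\subsection{Two singular limits and their return maps}\label{sub:limits}

After a rescaling $x_i=\lambda_iy_i$, system \eqref{eq:ring} becomes
\begin{equation}\label{eq:scaled}
\dot y_i=G_i\sigma_{i-1}-\gamma_iy_i,\qquad \sigma_{i-1}=\mu_iS_{i-1}/\lambda_i .
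\end{equation}
Let $\bar\eps=\max_i\eps_i$. We take the limit $\bar\eps\to0$ in two different ways.
\begin{itemize}
\item[(U)] \emph{Unequal rates.} Here $\gamma_i\in\{\alpha,\beta\}$ with $\alpha<\beta$, and $\lambda_i=\mu_i=\mu$ is small and fixed. We put $\mathcal G=\emptyset$.
\item[(E)] \emph{Equal rates.} Here $\gamma_i=\alpha$, and we put $\beta=\alpha$. We choose an $n$-periodic set $\mathcal G\not\ni0$ of \emph{graded} genes, no two of which are adjacent and none of which appears in a gain. With $\nu=\bar\eps^{1/3}$, we set
\[
\lambda_i=\begin{cases}2\nu\eps_i,&i\in\mathcal G,\\ \nu^2,&i\notin\mathcal G,\end{cases}
\qquad
\mu_i=\begin{cases}\lambda_i/\nu,&i-1\in\mathcal G,\\ \lambda_i,&i-1\notin\mathcal G.\end{cases}
\]
These amplitudes tend to zero, so they are admissible for small $\bar\eps$.
\end{itemize}

If $i\notin\mathcal G$, then $\sigma_i=S_i$ and $\delta_i:=\eps_i/\lambda_i\to0$. It follows that $\sigma_i\to\sgn y_i$, locally in $C^1$ away from $y_i=0$. For $|x|\le\frac12$ we have $\frac23|x|\le|\log(1+x)|\le2|x|$, and so
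\begin{equation}\label{eq:sigma}
\tfrac14\min\{1,|y_i|/\delta_i\}\le|\sigma_i|\le\min\{1,|y_i|/\delta_i\}\qquad\text{if }|x_i|\le\tfrac12 .
\end{equation}
If $i\in\mathcal G$, then $\sigma_i=S_i/\nu\to y_i$ in $C^1$ on bounded sets. On such a set, the lower bound in \eqref{eq:sigma} holds for small $\bar\eps$ with $\delta_i:=1$.

In both cases, the \emph{limiting system} is \eqref{eq:scaled} with
\[
\sigma_i=S_i=\sgn y_i\quad(i\notin\mathcal G),\qquad \sigma_i=y_i\quad(i\in\mathcal G).
\]
In case (U) this is the Glass network. The limiting system is symmetric under $y\mapsto-y$. Its return map is therefore $P^2$, where the \emph{half-return map} $P$ follows the flow from $\Sigma$ to $-\Sigma$ and then changes the sign.

\begin{thm}\label{thm:real}
\textup{(Realisation of maps)} Consider either case, with $\alpha$ and $\beta$ given. Let $\Delta\subset\R^d$ be a $d$-simplex, let $g:\Delta\to\Int\Delta$ be $C^1$, and let $\eta>0$. There exist
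\begin{itemize}
\item a family of limiting systems of a fixed dimension $n$, with weights depending on a large parameter $K$,
\item smooth maps $\pi:\R^{n-1}\to\Delta$ and $\iota:\Delta\to\R^{n-1}$, and
\item a compact box $\mathcal N\subset\R^{n-1}$ with $\iota(\Delta)\subset\Int\mathcal N$, identified with a subset of $\Sigma$ by a $K$-dependent chart,
\end{itemize}
such that the following hold:
\begin{enumerate}
\item[(i)] $\|\pi\circ\iota-g\|_{C^1(\Delta)}<\eta$.
\item[(ii)] $P\to\iota\circ\pi$ in $C^1(\mathcal N)$ as $K\to\infty$.
\item[(iii)] For large $K$, every trajectory starting in $\Omega$ returns to $\Sigma$ infinitely often, and all but finitely many of its returns lie in $\Int\mathcal N$.
\end{enumerate}
\end{thm}

The map $\iota\circ\pi$ collapses $\mathcal N$ into $\iota(\Delta)$, where its dynamics is governed by $\pi\circ\iota\approx g$. For example, choosing $g$ with many hyperbolic sinks gives arbitrarily many stable limit cycles on one cyclic attractor. Assertion (iii) ensures that the cycle has no recurrent dynamics elsewhere.

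\section{Switching times in the singular limit}\label{sec:times}

\subsection{The half-return map}

Consider the limiting system in $O_m$. The functions $e^{\gamma_jt}y_j$ with $m-n<j<m$ increase, so these coordinates remain positive. The input $G_m\sigma_{m-1}$ of $y_m<0$ is positive, and after any positive time it is bounded away from zero. Hence $y_m$ vanishes at a finite time $t_m$, at which the trajectory crosses transversally into $O_{m+1}$.

We call $(t_{m-1},t_m)$ \emph{phase} $m$, and write
\[
\tau_m=t_m-t_{m-1},\qquad R_m=e^{\alpha t_m},\qquad D_m=R_m-R_{m-1}.
\]
The term $(1-S_{k-1}S_k)/2$ equals $1$ in the phases congruent to $k$ modulo $n$, and vanishes in the others. Thus $G_m=1+w_{mk}$ in phase $k$ if $m-n+2\le k\le m-2$, while $G_m=1$ in the phases congruent to $m-1$, $m$ or $m+1$.

Since $y_m$ vanishes at $t_{m-n}$ and at $t_m$, we have
\begin{equation}\label{eq:balance}
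\int_{t_{m-n}}^{t_m}e^{\gamma_mt}G_m\sigma_{m-1}\,dt=0 .
\end{equation}
If $m-1\notin\mathcal G$, then $\sigma_{m-1}=\sgn(t-t_{m-1})$ on this interval, and \eqref{eq:balance} reads
\begin{equation}\label{eq:rec}
R_m^{q}=2R_{m-1}^{q}-R_{m-n}^{q}+\sum_kw_{mk}\big(R_k^{q}-R_{k-1}^{q}\big),\qquad q=\gamma_m/\alpha .
\end{equation}

We use the durations of the preceding phases as coordinates on $\Sigma$. Given $\tau=(\tau_{2-n},\dots,\tau_0)\in(0,\infty)^{n-1}$, put $t_0=0$ and $t_{k-1}=t_k-\tau_k$. For $m=1,\dots,n-1$ in turn, define
\[
y_m(t)=\int_{t_{m-n}}^te^{-\gamma_m(t-s)}G_m\sigma_{m-1}\,ds,\qquad t_{m-n}\le t\le0 .
\]
Here $G_m$ takes its phase-$k$ value on $(t_{k-1},t_k)$, and $\sigma_{m-1}$ equals $y_{m-1}(s)$ if $m-1\in\mathcal G$ and $-1$ otherwise. Let $\Phi(\tau)=(y_1(0),\dots,y_{n-1}(0),0)\in\Sigma$.

\begin{lem}\label{lem:chart}
$\Phi$ is a diffeomorphism onto an open subset of $\Sigma$ that contains $P(\Sigma)$. In these coordinates $P(\tau)=(\tau_2,\dots,\tau_n)$, where $t_1,\dots,t_n$ are determined by \eqref{eq:balance}.
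\end{lem}

\begin{proof}
The map $\Phi$ is smooth, and $\tau$ can be recovered from $\Phi(\tau)$ by integrating backwards. The time $t_{-1}$ is the first zero of $y_{n-1}$. We then discard $y_{n-1}$, change the gains to those of the preceding phase, find $t_{-2}$ as the first zero of $y_{n-2}$, and so on. All these zeros are simple, so $\Phi$ is injective and has a smooth local left inverse. It is therefore a diffeomorphism onto an open set.

The definition of $\Phi$ gives \eqref{eq:balance} for $1\le m\le n$. By symmetry, any trajectory starting on $\Sigma$ satisfies $-y(t_n)=\Phi(\tau_2,\dots,\tau_n)$.
\end{proof}

We call an index $m$ \emph{linear} if $\gamma_m=\alpha$ and $m-1\notin\mathcal G$. The next estimate does not depend on the weights.

\begin{lem}\label{lem:lower}
Suppose that $n\ge5$ and that one of any two consecutive indices is linear. Along every trajectory starting in $\Omega$, we have $D_m\ge R_m/4$ for all sufficiently large linear $m$.
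\end{lem}

\begin{proof}
List the large linear indices as $m_1<m_2<\cdots$, and put
\[
a_i=D_{m_i},\qquad b_i=R_{m_i-1}-R_{m_{i-1}-1}\ge a_{i-1}.
\]
By \eqref{eq:rec},
\[
a_i\ge R_{m_i-1}-R_{m_i-n}\ge b_i+b_{i-1}\ge a_{i-1}+b_{i-1}.
\]
Hence $a_i\to\infty$, $b_i\le a_i$ and $\sum_{j<i}b_j\le a_i$. It follows that $R_{m_i-1}\le\text{const}+2a_i\le3a_i$ for large $i$.
\end{proof}

\subsection{Three genes and the proof of Proposition \ref{prop:three}}

\begin{proof}[Proof of Proposition \ref{prop:three}]
With $y_{i+3}=-y_i$ and $b_i>0$, consider
\[
\dot y_i=\tfrac{1+b_i}{2}\sgn y_{i-1}+\tfrac{1-b_i}{2}\sgn y_{i-2}-\gamma_iy_i .
\]
The input has the sign of $y_{i-1}$, so the diagram is as claimed. In phases $i-2$, $i-1$ and $i$, the input equals $-1$, $-b_i$ and $1$ respectively. As in Lemma \ref{lem:chart}, $(\tau_{-1},\tau_0)$ are coordinates on an open subset of $\Sigma$, and
\[
e^{\gamma_m\tau_m}-1=b_m\big(1-e^{-\gamma_m\tau_{m-1}}\big)+\big(1-e^{-\gamma_m\tau_{m-2}}\big)e^{-\gamma_m\tau_{m-1}} .
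\]
Take $(b_1,b_2,b_3)=(7/s,s,s)$ and $\gamma_3=1$. Letting $\gamma_1=\gamma_2\to0$ gives
\[
\tau_1=\tau_{-1}+7\tau_0/s,\qquad \tau_2=8\tau_0+s\tau_{-1}.
\]
If we then let $s\to0$, the half-return map tends to
\[
(\tau_{-1},\tau_0)\mapsto(8\tau_0,\varphi(\tau_0)),\qquad\varphi(\tau)=\log(1+e^{-8\tau}).
\]
Both limits hold in $C^1$ on compact subsets of $(0,\infty)^2$.

The function $\varphi$ maps $I_1=[10^{-4},\frac1{20}]$ into $I_2=[\frac12,1]$, and $I_2$ into $I_1$. We have $|\varphi'|\le4$ on $I_1$ and $|\varphi'|<0.15$ on $I_2$. The square of the limiting map therefore has two hyperbolic sinks. They persist if $s$, and then $\gamma_1=\gamma_2$, are chosen small and positive.
\end{proof}

\section{Realisation of maps}\label{sec:real}

After a translation, we may assume that the vertices $v_0,\dots,v_d$ of $\Delta$ lie in $(0,\infty)^d$. We write $p=\beta/\alpha$.

\subsection{Circuits with one nonlinear gate}

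For $A,B>0$, define
\[
\Gamma(A,B)=\begin{cases}(A^p+2B^p)^{1/p}-B&\text{in case (U)},\\ A\log(2+A/B)&\text{in case (E)}.\end{cases}
\]
This function is smooth, positive and homogeneous of degree one. A \emph{circuit function} on $\Delta$ is any function obtained from $1,z_1,\dots,z_d$ by finitely many positive linear combinations and applications of $\Gamma$.

\begin{lem}\label{lem:dense}
Every positive $C^1$ function on $\Delta$ is a $C^1$ limit of circuit functions.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of positive functions that are such limits. It is closed under both operations.

We first show that $A-B\in\mathcal F$ whenever $A,B\in\mathcal F$ and $A>B$. For small $s>0$, consider the operation
\[
A\mapsto\Gamma(A,sB)\quad\text{in case (U)},\qquad
A\mapsto\frac{\Gamma(A,A+3sB\log3)}{\log3}\quad\text{in case (E)}.
\]
By homogeneity it has the form $A\mapsto B\psi_s(A/B)$. Expanding in $s$ gives
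\[
\psi_s(q)=q-s+\mathcal O(s^{r}),\qquad\psi_s'(q)=1+\mathcal O(s^{r}),
\]
uniformly on compact subsets of $(0,\infty)$, where $r=p$ in case (U) and $r=2$ in case (E). Since $r>1$, the $j$-th iterate of $\psi_{1/j}$ converges to $q-1$ in $C^1$ on compact subsets of $(1,\infty)$. This proves the claim.

It follows that the positive elements of the linear space $\mathcal V=\mathcal F-\mathcal F$ belong to $\mathcal F$. By adding a large constant to a convergent sequence, we see that $\mathcal V$ is closed in $C^1(\Delta)$.

We finish with a device from neural network approximation \cite{LLPS}. The function $b(q)=\Gamma(q,1)$ is not affine, so $b''(q_0)\ne0$ for some $q_0>0$. For $u\in\mathcal V$, the functions
\[
s^{-2}\big(b(q_0+su)+b(q_0-su)-2b(q_0)\big)\in\mathcal V
\]
converge to $b''(q_0)u^2$ in $C^1$ as $s\to0$. Hence $\mathcal V$ is a closed algebra containing $1,z_1,\dots,z_d$. Polynomials are dense in $C^1(\Delta)$, so $\mathcal V=C^1(\Delta)$.
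\end{proof}

\subsection{Construction of the network}\label{sub:blocks}

We divide the genes $1,\dots,n$ into consecutive \emph{blocks} $l=1,\dots,N$, and continue the numbering periodically. Each block has a \emph{value} $F_l$, which is a positive function on $\Delta$. We denote the second-last gene of block $l$ by $o(l)$. The aim is to make $D_{o(l)}$ proportional to $K^lF_l$.

Unless stated otherwise, a gene has decay rate $\alpha$, is not graded and has zero weights. A linear gene that is not graded and has zero weights is called \emph{plain}. There are three types of block. In each description, $m$ is the first gene of block $l$, and the other blocks mentioned precede $l$. We also assign a positive function $\rho$ to each gene.

\begin{itemize}
\item A \emph{sum block} has two genes. We set $w_{m,o(l_j)}=a_jK^{l-l_j}$ for some blocks $l_j$ and coefficients $a_j>0$, and gene $m+1$ is plain. We define
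\[
F_l=\textstyle\sum_ja_jF_{l_j},\qquad(\rho_m,\rho_{m+1})=(F_l,2F_l).
\]
\item A \emph{power block} has three genes. Its operands $A=F_{l'}$ and $B=F_{l''}$ are values of sum blocks. We set $w_{m,o(l'')}=K^{l-l''}$, $\gamma_{m+1}=\beta$ and $w_{m+1,o(l')}=K^{p(l-l')}$, and gene $m+2$ is plain. With $W=(A^p+2B^p)^{1/p}$, we define
\[
F_l=W-B,\qquad(\rho_m,\rho_{m+1},\rho_{m+2})=(B,W,2W).
\]
\item A \emph{logarithmic block} has four genes and is used only in case (E), where $p=1$. It directly follows a power block with operands $A=F_{l'}$ and $B$. Gene $m$ is graded. We set $w_{m,o(l')}=K^{l-l'-1/2}$ and $w_{m+1,o(l-1)}=K^{1/2}$, and genes $m+2$ and $m+3$ are plain. We define
\[
F_l=A\log(2+A/B),\qquad(\rho_m,\dots,\rho_{m+3})=(A,F_l,2F_l,4F_l).
\]
\end{itemize}

The first $d+1$ blocks are sum blocks that read the blocks $l_j=j-d$, $0\le j\le d$, of the previous round. The coefficients are $a_j=1$ in block $1$ and $a_j=(v_j)_i$ in block $i+1$. For these blocks only, we replace the formula for the values by
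\[
F_1=1,\qquad F_{i+1}=z_i\quad(1\le i\le d).
\]
Every circuit function is then the value of a sum block in a suitable sequence of blocks, since an operand can always be copied into a sum block.

The barycentric coordinates of $g$ are positive. By Lemma \ref{lem:dense}, we can therefore end the sequence with $d+1$ further sum blocks whose values satisfy
\begin{equation}\label{eq:approx}
\Big\|\frac{\sum_jF_{N-d+j}\,v_j}{\sum_jF_{N-d+j}}-g\Big\|_{C^1(\Delta)}<\eta .
\end{equation}
By inserting unused sum blocks, we also arrange that $N\ge66$.

Every block ends with a plain gene, and $n\ge4d+4$. Hence all non-zero weights $w_{mk}$ have $2\le m-k\le n-2$, as required in \eqref{eq:ring}. The conditions on $\mathcal G$ in (E) and the hypotheses of Lemma \ref{lem:lower} also hold.

\subsection{Asymptotics and the proof of Theorem \ref{thm:real}}

For a gene $m$ in block $l$, let $\ell_m=l-\frac12$ if $m$ is graded and $\ell_m=l$ otherwise. Given $\tau\in(0,\infty)^{n-1}$, with $t_0=0$ as before, define
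\[
Y_j=K^{d-j}D_{o(j-d)},\qquad Z=\sum_{j=0}^dY_j,\qquad z=\frac1Z\sum_{j=0}^dY_jv_j,\qquad r_m=\frac{R_m}{ZK^{\ell_m}} .
\]
Note that $z\in\Delta$ for every $\tau$. The chart in Theorem \ref{thm:real} is given by
\[
\xi_m=\tau_m-\alpha^{-1}(\ell_m-\ell_{m-1})\log K,\qquad2-n\le m\le0 .
\]
In this chart, the components of $P$ are $\alpha^{-1}\log(r_m/r_{m-1})$ for $2\le m\le n$. Moreover,
\begin{equation}\label{eq:Y}
Y_j=\hat Y_j\big(1-K^{-1}e^{-\alpha\xi_{o(j-d)}}\big),\qquad
\hat Y_j:=\exp\Big(-\alpha\sum_{o(j-d)<k\le0}\xi_k\Big).
\end{equation}
We therefore define
\[
\pi(\xi)=\frac{\sum_j\hat Y_jv_j}{\sum_j\hat Y_j},\qquad
\iota(z)=\Big(\frac1\alpha\log\frac{\rho_m(z)}{\rho_{m-1}(z)}\Big)_{2\le m\le n}.
\]

\begin{lem}\label{lem:asym}
For $1\le m\le n$, the following hold as $K\to\infty$:
\begin{enumerate}
\item[(a)] $r_m-\rho_m(z)\to0$, uniformly over all $\tau$ with $Z\ge1/8$.
\item[(b)] $r_m\to\rho_m\circ\pi$ in $C^1$ on every compact set of values of $\xi$.
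\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements by induction on $m$, with $o(1)$ understood in the corresponding sense. In both settings, $r_0=1/Z$ and $R_{1-n},\dots,R_0\le1$ are bounded. In (b) their logarithms also have bounded derivatives, and $z\to\pi$ in $C^1$ by \eqref{eq:Y}.

Once the statement is known up to the end of block $l$, the lists of values of $\rho$ give
\begin{equation}\label{eq:value}
D_{o(l)}/(ZK^l)=F_l(z)+o(1).
\end{equation}

\emph{The first gene of a block.} By \eqref{eq:rec},
\[
r_m=\frac{\sum_kw_{mk}D_k}{ZK^{\ell_m}}+\frac{2R_{m-1}-R_{m-n}}{ZK^{\ell_m}} .
\]
The second term is $\mathcal O(K^{-1/2})$, because $\ell_m-\ell_{m-1}\ge\frac12$. In the first $d+1$ blocks, the first term equals $\rho_m(z)$ exactly. In the other blocks it equals $\rho_m(z)+o(1)$, by \eqref{eq:value}.

\emph{A plain gene.} Here \eqref{eq:rec} gives $r_m=2r_{m-1}+o(1)$.

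\emph{The second gene of a power block.} With $k=o(l')$, equation \eqref{eq:rec} gives
\[
r_m^p=2r_{m-1}^p+r_k^p-K^{-p}r_{k-1}^p+o(1)=2B^p+A^p+o(1).
\]

\emph{The second gene of a logarithmic block.} Let $m$ be the graded gene, so that we must find $r_{m+1}$. Write
\[
j=o(l'),\qquad k=o(l-1),\qquad w=K^{l-l'-1/2},\qquad V(t)=-\alpha e^{\alpha t}y_m(t).
\]
Integrating the equation for $y_m$ gives
\[
V(t)=\begin{cases}
e^{\alpha t}-R_{m-n},&t_{m-n}\le t\le t_{j-1},\\
e^{\alpha t}-R_{m-n}+w(e^{\alpha t}-R_{j-1}),&t_{j-1}\le t\le t_j,\\
e^{\alpha t}-R_{m-n}+wD_j,&t_j\le t\le t_{m-1},\\
R_m-e^{\alpha t},&t_{m-1}\le t\le t_{m+1}.
\end{cases}
\]
By \eqref{eq:balance}, the integral of $G_{m+1}V$ over $(t_{m+1-n},t_{m+1})$ vanishes. Since phase $k$ lies in $(t_j,t_{m-1})$, this means that
\begin{equation}\label{eq:log}
\begin{split}
R_{m+1}-R_m-R_m\log\frac{R_{m+1}}{R_m}
={}&\alpha\int_{t_{m+1-n}}^{t_m}V\,dt\\
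&+K^{1/2}\Big(D_k+(wD_j-R_{m-n})\log\frac{R_k}{R_{k-1}}\Big).
\end{split}
\end{equation}

We have $0\le V\le(1+w)e^{\alpha t}$ before $t_j$, and $0\le V\le R_m$ on $[t_j,t_m]$. The integral term is therefore at most
\[
(1+w)R_j+R_m\log(R_m/R_j)=\mathcal O\big(ZK^{l-1/2}\log K\big).
\]
In (b), the same bound holds for its derivatives. Indeed, the integral is a finite sum of terms $R_i$ and $R_i\log(R_{i'}/R_{i''})$ with indices at most $m$, some of those with $i\le j$ carrying a factor $w$. Each term satisfies the bound, and each $\log R_i$ has bounded derivatives by induction.

Next, $R_k/R_{k-1}=2+A/B+o(1)$ and $D_k=\mathcal O(ZK^{l-1})$. Dividing \eqref{eq:log} by $ZK^l$ and using \eqref{eq:value}, we obtain
\[
r_{m+1}-K^{-1/2}r_m\Big(1+\log\frac{K^{1/2}r_{m+1}}{r_m}\Big)=A\log(2+A/B)+o(1).
\]
The left-hand side increases with $r_{m+1}$ on the relevant range $r_{m+1}>K^{-1/2}r_m$. As a function of $(r_m,r_{m+1})$, it tends to $r_{m+1}$ in $C^1$ on compact subsets of $(0,\infty)^2$. Hence $r_{m+1}=F_l+o(1)$, which completes the induction.
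\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\mathcal N$ be any compact box containing $\iota(\Delta)$ in its interior. At $\xi=\iota(z)$, the sum in \eqref{eq:Y} telescopes, and $\hat Y_j=F_{N-d+j}(z)/\rho_n(z)$. Assertion (i) is therefore \eqref{eq:approx}. Assertion (ii) follows from Lemma \ref{lem:asym}(b).

For (iii), follow any trajectory starting in $\Omega$, and reset $t_0=0$ at each half-return. Gene $-1$ is linear and gene $0$ is plain. After finitely many half-returns, Lemma \ref{lem:lower} and \eqref{eq:rec} therefore give
\[
Z\ge Y_d=D_{-1}\ge R_{-1}/4\ge R_0/8=1/8 .
\]
By Lemma \ref{lem:asym}(a), all later half-returns lie in $\Int\mathcal N$, provided that $K$ exceeds a bound that does not depend on the trajectory.
\end{proof}

\section{Chaos on the cycle}\label{sec:chaos}

\subsection{A planar map that robustly has no sinks}

Identify $\R^2$ with $\mathbb C$. Choose a smooth function $\chi:[0,\infty)\to[0,\frac14]$ that equals $\frac14$ on $[0,0.6]$ and vanishes on $[0.7,\infty)$. Choose also a smooth map $h:\mathbb C\to\mathbb C$ with
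\[
h(\zeta)=10\zeta\ \text{ for }|\zeta|\le\tfrac3{40},\qquad h(\zeta)=\zeta/|\zeta|\ \text{ for }|\zeta|\ge\tfrac1{10},
\]
and with $\frac34\le|h|\le1$ in between. We set
\[
g(z)=h\big(z^2-\chi(|z|)\big),\qquad\mathcal U=\big\{|z^2-\tfrac14|\le\tfrac3{40}\big\}.
\]
Then $|g|\le1$, and the following properties hold:
\begin{itemize}
\item On $\mathcal U$ we have $g(z)=10(z^2-\frac14)$, and so $|Dg(z)u|\ge8|u|$.
\item Outside $\mathcal U$ we have $|g|\ge\frac34$.
\item For $|z|\ge0.7$ we have $g(z)=z^2/|z|^2$.
\end{itemize}
Let $\Delta$ be a triangle containing the disc $|z|\le2$. We apply Theorem \ref{thm:real} with $\eta=0.01$, and fix the resulting $\pi$, $\iota$ and $\mathcal N$.

\begin{lem}\label{lem:cone}
Let $P_0,P_1:\mathcal N\to\Int\mathcal N$ be embeddings that are sufficiently $C^1$-close to $\iota\circ\pi$, and let $Q=P_1\circ P_0$. Then $\liminf_j\frac1j\log\|DQ^j(\xi)\|\ge\log3$ for every $\xi\in\mathcal N$, and $Q$ satisfies \textup{(C2)}.
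\end{lem}

\begin{proof}
For a tangent vector $v$ at $\xi$, write
\[
z=\pi(\xi),\qquad u=D\pi(\xi)v,\qquad\|v\|=|u|+\kappa|v|,\qquad\kappa=\frac{\eta}{1+\sup\|D\iota\|}.
\]
We use primes for images under $P_0$ or $P_1$. If these maps are close enough to $\iota\circ\pi$, then
\begin{equation}\label{eq:step}
|z'-g(z)|\le2\eta,\qquad|u'-Dg(z)u|\le\eta\|v\|,\qquad\|v'\|\le|u'|+\eta\|v\| .
\end{equation}
Apply $P_0$ and $P_1$ alternately. If $z\notin\mathcal U$ at some step, then $|z'|\ge0.73$, and all later points lie in the interior of
\[
\mathcal A=\{0.97\le|z|\le1.03\}.
\]
Thus every projected orbit either remains in $\mathcal U$ or eventually remains in $\mathcal A$.

Over $\mathcal U$, consider the cone $\|v\|\le2|u|$. By \eqref{eq:step} it is invariant, and $|u'|\ge7|u|$ on it.

Over $\mathcal A$ we have $Dg(z)u=2ig(z)\operatorname{Im}(u/z)$. With $a=|\operatorname{Im}(u/z)|$, the estimates \eqref{eq:step} give
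\begin{equation}\label{eq:cone}
a'\ge1.9\,a-0.02\|v\|,\qquad\|v'\|\le2a+0.02\|v\| .
\end{equation}
The cone $\mathcal C=\{\|v\|\le2a\}$ is therefore strictly invariant, and $a'\ge1.86\,a$ on it.

The relevant cone contains a non-zero vector at $\xi'$. Indeed, $\xi'$ is close to $\iota(z)$. For $e=iz/|z|$, the vector $v=D\iota(z)e$, based at $\xi'$, therefore satisfies $\kappa|v|\le\eta$ and $|u-Dg(z)e|\le2\eta$. This places it in the interior of the cone in both cases. Since $1.86^2>3$, the first assertion follows.

Now let $\mathcal T=\mathcal N\cap\pi^{-1}(\mathcal A)$, so that $Q(\mathcal T)\subset\Int\mathcal T$. If $v'\notin\mathcal C$, then $v\notin\mathcal C$, and \eqref{eq:cone} gives first $a<\|v\|/30$ and then $\|v'\|<\|v\|/10$. Hence $\mathcal C$ is invariant and expanded in forward time, and its complement is invariant and expanded in backward time. By the cone criterion \cite[Sec.~6.4]{KH}, $\Lambda$ is uniformly hyperbolic.

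Finally, $\vartheta=\arg\pi$ satisfies $\vartheta\circ Q=4\vartheta+b$ on $\mathcal T$ as an identity between angles, where $b$ is a small continuous real function. The continuous angle
\[
\Theta=\vartheta+\sum_{j\ge0}4^{-j-1}\,b\circ Q^j
\]
satisfies $\Theta\circ Q=4\Theta$. It has degree two on the loop $\iota(\{|z|=1\})\subset\mathcal T$, so it maps $\mathcal T$ onto the circle. The same is then true of each $Q^j(\mathcal T)$, and of $\Lambda$ by compactness.
\end{proof}

From now on, $K$ is fixed so large that Theorem \ref{thm:real}(iii) holds and that Lemma \ref{lem:cone} applies to all embeddings in a $C^1$-neighbourhood of $P$.

\subsection{Periodic orbits of the smooth system}

We return to system \eqref{eq:scaled} with $0<\bar\eps\ll1$. Trajectories that cross one wall at a time are well described by the limiting system.

\begin{lem}\label{lem:cross}
Consider a finite segment of a limiting trajectory that starts in $\Omega$ or on $\pm\Sigma$, and ends on $\pm\Sigma$. Near its starting point, the corresponding transition map of \eqref{eq:scaled} converges in $C^1$ to the limiting one as $\bar\eps\to0$.
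\end{lem}

\begin{proof}
Away from the walls, the vector fields converge in $C^1$. Near a crossing of $\{y_m=0\}$, the other coordinates and $\dot y_m$ are bounded away from zero, and we take $y_m$ as the independent variable. The new right-hand side and its derivatives in the other coordinates are uniformly bounded. For each $y_m\ne0$, they converge uniformly in those coordinates. The claim follows from dominated convergence and Gronwall's inequality, applied to the system and to its variational equation.
\end{proof}

Lemma \ref{lem:cross} says nothing about periodic orbits that approach the intersection of several walls as $\bar\eps\to0$. We now exclude these.

Consider a periodic orbit of \eqref{eq:scaled} that meets $\Omega$. In $O_m$, the function $e^{\gamma_mt}|y_m|$ decreases, while the other functions $e^{\gamma_jt}|y_j|$ increase. The orbit therefore runs through the $O_m$ in order, and we again denote its switching times and durations by $t_m$ and $\tau_m$.

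Along the orbit, $|x_i|\le\frac12$ and $|y_i|\le\sup|G_i\sigma_{i-1}|/\gamma_i$. The second inequality bounds first the genes with $i-1\notin\mathcal G$, and then the remaining ones. Hence $|y_i|\le C$ for a constant $C$ that is independent of the $\eps_i$. We put
\[
\tau_*=\frac{\log2}{n\beta}.
\]

\begin{lem}\label{lem:short}
Every periodic orbit that meets $\Omega$ has a phase longer than $\tau_*$.
\end{lem}

\begin{proof}
Suppose not. Then each $e^{\gamma_it}$ grows by a factor of at most $2$ over any $n$ consecutive phases. Let $m$ be the last gene of a block, so that $G_m=1$ and $m-1\notin\mathcal G$. Write
\[
M_m=|y_m(t_{m-1})|,\qquad T_m=\tau_{m+1}+\dots+\tau_{m+n-2},\qquad b=\min\{1,y_{m-1}(t_m)/\delta_{m-1}\}.
\]
The function $e^{\gamma_{m-1}t}y_{m-1}$ is non-negative and increasing on $[t_{m-1},t_{m+n-2}]$. By \eqref{eq:sigma},
\[
\sigma_{m-1}\le2b\ \text{ on }[t_{m-1},t_m],\qquad\sigma_{m-1}\ge b/8\ \text{ on }[t_m,t_{m+n-2}].
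\]
Moreover, $\sigma_{m-1}\ge0$ until $t_{m+n-1}$. Integrating the equation for $y_m$ backwards and forwards from $t_m$ gives $M_m\le4b\tau_m$ and $M_{m+n}\ge bT_m/16$. Thus
\begin{equation}\label{eq:gain}
\frac{M_{m+n}}{M_m}\ge\frac{T_m}{64\,\tau_m}.
\end{equation}

The sum $T_m$ contains the durations $\tau_k$ for the next $N-1$ indices $k$ that end a block. It is therefore at least $N-1$ times their geometric mean. Insert this bound in \eqref{eq:gain}, and multiply over all block ends $m$ in one period of the orbit. The factors $M_m$ cancel on the left, and the durations cancel on the right. We obtain $N-1\le64$, which contradicts $N\ge66$.
\end{proof}

\begin{lem}\label{lem:long}
There is a compact set $\mathcal K\subset\Omega$ such that, for all sufficiently small $\bar\eps$, every periodic orbit that meets $\Omega$ also meets $\mathcal K$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:short}, we have $\tau_m>\tau_*$ for some $m$. Shift time so that $t_{m-1}=0$, and put $s=\tau_*/n$ and $c=\min\{1,s/8\}$. The functions $q_j=-y_{m+j}$, $0\le j<n$, are positive on $(0,ns]$ and satisfy
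\[
\dot q_0\le-|\sigma_{m+n-1}|,\qquad\dot q_j\ge|\sigma_{m+j-1}|-\beta q_j\quad(1\le j<n).
\]
Define
\[
a_0=q_0((n-1)s),\qquad a_{j+1}=c\min\{1,a_j/\delta_{m+j}\}.
\]
Then $q_0\ge a_0$ on $[0,(n-1)s]$. Using \eqref{eq:sigma} on $[(j-1)s,js]$, we find by induction that $q_j\ge a_j$ on $[js,ns]$ for $1\le j<n$. Integrating the inequality for $q_0$ over $[(n-1)s,ns]$ then gives $a_0>a_n$.

For small $\bar\eps$, all $\delta_i\le1$ and $\delta_*:=\min_i\delta_i\le c^n$. The recursion gives
\[
a_0>a_n\ge c^n\min\{1,a_0/\delta_*\},
\]
which forces $a_0>c^n$. Hence $a_j\ge c^{2n}$ for all $j$. At time $(n-1)s$, the orbit therefore lies in
\[
\mathcal K=\{y\in\Omega:\ c^{2n}\le|y_i|\le C\text{ for all }i\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:U} and \ref{thm:E}}

\begin{proof}
We use case (U) for Theorem \ref{thm:U} and case (E) for Theorem \ref{thm:E}. Assertion (i) of Theorem \ref{thm:U} follows from Theorem \ref{thm:real}(iii) and Lemma \ref{lem:cone} with $P_0=P_1=P$. The remaining statements concern the smooth system, and we prove them in both cases at once.

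Let $P_0$ and $P_1$ be the transition maps $\Sigma\to-\Sigma$ and $-\Sigma\to\Sigma$ of \eqref{eq:scaled}, where $-\Sigma$ is identified with $\Sigma$ by the change of sign. By Lemma \ref{lem:cross}, both converge to $P$ in $C^1(\mathcal N)$ as $\bar\eps\to0$. Lemma \ref{lem:cone} therefore applies to $Q=P_1\circ P_0$, and gives (C2).

By Theorem \ref{thm:real}(iii), the limiting trajectory of each point of $\mathcal K$ reaches $\Int\mathcal N$. By Lemma \ref{lem:cross} and compactness, the same holds for \eqref{eq:scaled} when $\bar\eps$ is small. Lemma \ref{lem:long} now shows that every periodic orbit that meets $\Omega$ passes through $\mathcal N$. Thus (C1) follows from Lemma \ref{lem:cone}.

At an equilibrium, $\sgn y_i=\sgn y_{i-1}$ for all $i$. Since $y_{i+n}=-y_i$, this forces $y=0$. The eigenvalues $\omega$ at the origin satisfy
\[
\prod_{i=1}^n(\omega+\gamma_i)=-L,\qquad L=\prod_{i=1}^nG_i(0)\,\sigma_i'(0).
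\]
Here $\sigma_i'(0)$ equals $1$ for graded genes and $1/(2\delta_i)$ for the others, so $L\to\infty$ as $\bar\eps\to0$. The numbers $L^{-1/n}\omega$ converge to the $n$-th roots of $-1$. Some of these have positive real part, so the equilibrium is unstable.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

A cyclic attractor fixes the order in which the genes of a network switch. With equal decay rates and step functions, the Glass--Pasternack theorem shows that the timing of the switches is then asymptotically periodic, unless the oscillation dies out. We have shown that neither hypothesis can be dropped. With two decay rates, or with some genes operating inside their switching layers, the timing can follow an essentially arbitrary map, and every periodic rhythm with the prescribed order can be unstable. Positive results therefore require information beyond the diagram, such as the condition on focal points in \cite{FGb}.

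Our results concern the cyclic attractor, and we make no claim about periodic orbits that never enter $\Omega$. We have also not estimated $n$, which depends on $\beta/\alpha$ through Lemma \ref{lem:dense}. Two questions remain. The first is to find the smallest dimension in which a cyclic attractor can be chaotic. The second is whether this can happen when each $f_i$ is monotone in each of its arguments, which is not the case for the networks constructed here.

\end{document}
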